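\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\mathrm{vol}}

\title{On the Stretch Exponent of $c$-Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A polygonal chain $(p_1,\dots,p_n)$ in $\RR^d$ is a \emph{$c$-chain} if
$|p_ip_j|+|p_jp_k|\le c|p_ip_k|$ whenever $i<j<k$. Its \emph{stretch factor} is its length divided by $|p_1p_n|$. Chen, Dumitrescu, Mulzer, and T\'oth bounded the stretch factor by $O(c^2n^{1-1/d})$, and asked whether the exponent can be lowered for fixed $c$, at least for noncrossing chains.

We show that it can, for all chains, and we find the order of the gain:
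(i)~every $c$-chain has stretch factor at most $5c^2n^{1-1/d-1/(52cd)}$;
(ii)~for $c\ge56$, the largest stretch factor is
$\Theta\bigl(\min\{cn,\ c^2n^{1-1/d-\Theta(1/(cd))}\}\bigr)$, where all implied constants are absolute; and
(iii)~for every $c>1$, there are noncrossing planar $c$-chains with stretch factor $(n-1)^{\frac12\log_2\frac{2c}{c+1}}$. The last bound was suggested by the same authors on the basis of computer experiments, and it covers the open range $1<c<4$. We also reduce the time for recognizing planar $c$-chains from $O(n^{2.5}\,\mathrm{polylog}\,n)$ to $O(n^2\log^2n)$.
\end{abstract}

\section{Introduction}

How long can a path be, compared with the distance between its ends, if every few of its points are well behaved? Questions of this kind arise in the study of geometric networks, where the ratio is known as dilation, detour, or stretch factor~\cite{NS}. For some conditions the answer is a constant. This is so for planar curves with increasing chords~\cite{Rote} and for planar self-approaching curves~\cite{IKL}; curves with increasing chords in $\RR^d$ were treated recently in~\cite{DL}.

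Chen, Dumitrescu, Mulzer, and T\'oth~\cite{CDMT} introduced a condition on triples of vertices, the $c$-chain property, for which the answer grows with the number $n$ of vertices. They proved the upper bounds $c(n-1)^{\log c}$, $c(n-2)+1$, and, for fixed $d$, $O(c^2(n-1)^{1-1/d})$. For $c\ge4$, they constructed noncrossing planar $c$-chains with stretch factor $(n-1)^{\frac12\log\frac{2(c-2)}{c}}$. In higher dimensions, the exponent in their construction falls short of $1-1/d$ by a term of order $1/\log c$. They asked whether $1-1/d$ can be lowered by an amount depending on $c$ when the chain is noncrossing, and they left open whether any lower bound of this type holds for $1<c<4$.

Closely related conditions occur in analysis. A metric space is \emph{$C$-monotone} if it has a linear order in which every interval $[x,z]$ has diameter at most $C|xz|$; see~\cite{KMZ}. For arcs this is the bounded turning condition. Quasiconformal images of lines are known to have less than full dimension~\cite{GV,Vai}, and Smirnov~\cite{Smi} gave a strong planar estimate in terms of the quasiconformal dilatation. Hru\v{s}\'ak and Zindulka~\cite{HZ} showed that monotone sets in the plane are porous. These results anticipate, qualitatively, that the exponent should drop. We are not aware of earlier work that determines the order of the drop in terms of $c$ and $d$, and our upper bound uses none of them.

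\paragraph{Definitions.}
Let $P=(p_1,\dots,p_n)$ be a polygonal chain in $\RR^d$ with $p_1\ne p_n$, and let $c\ge1$. Following~\cite{CDMT}, $P$ is a \emph{$c$-chain} if
\begin{equation}\label{eq:chain}
|p_ip_j|+|p_jp_k|\le c\,|p_ip_k|\qquad\text{for all } i<j<k.
\end{equation}
The inequality then also holds for $i\le j\le k$. The \emph{stretch factor} of $P$ is $\delta_P=\sum_{i<n}|p_ip_{i+1}|/|p_1p_n|$. The chain is \emph{simple}, or \emph{noncrossing}, if its edges are disjoint except for the common endpoints of consecutive edges.

Let $S_d(c,n)$ be the supremum of $\delta_P$ over all $c$-chains in $\RR^d$ with at most $n$ vertices. The \emph{stretch exponent} is
\[
\alpha_d(c)=\limsup_{n\to\infty}\frac{\log S_d(c,n)}{\log n}.
\]
We write $B(x,r)$ for the closed ball of radius $r$ about $x$, and $\log$ for $\log_2$.

\paragraph{Our results.}
The main result determines $S_d(c,n)$ in all three parameters, up to absolute constants in the leading factor and in the correction to the exponent.

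\begin{theorem}\label{thm:main}
For all $d\ge2$, $c\ge56$, and $n\ge4$,
\[
\frac1{8000}\min\Bigl\{cn,\ c^2n^{1-\frac1d-\frac{56}{cd}}\Bigr\}
\ \le\ S_d(c,n)\ \le\
5\min\Bigl\{cn,\ c^2n^{1-\frac1d-\frac1{52cd}}\Bigr\}.
\]
The upper bound holds for every $c\ge1$. For $d\ge3$, the lower bound is achieved by simple chains.
\end{theorem}

The upper bound (Section~\ref{sec:upper}) answers the question of~\cite{CDMT} affirmatively, without assuming that the chain is noncrossing. The lower bound (Section~\ref{sec:higher}) replaces the earlier loss of order $1/\log c$ in the exponent by one of the optimal order $1/(cd)$.

In the plane (Section~\ref{sec:plane}), we obtain simple $c$-chains with exponent $\frac12\log\frac{2c}{c+1}$ for every $c>1$. This is the value proposed in~\cite[Section~6, item~2]{CDMT}. For all $c\ge1$, our planar bounds give
\[
\frac12-\frac1{c+1}\ \le\ \alpha_2(c)\ \le\ \frac12-\frac1{48c+56}.
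\]
They also give the order of the exponent at the other end of the range: $\alpha_d(c)=\Theta(c-1)$ for $1<c\le2$, uniformly in $d\geq 2$.

Lastly (Section~\ref{sec:algo}), we recognize $c$-chains in $O(n^2\log^2n)$ time in the plane, and in $O(n^{3-1/\lceil d/2\rceil+\eps})$ time for fixed $d\ge3$. The bound in~\cite{CDMT} is $O(n^{3-1/d}\,\mathrm{polylog}\,n)$ expected time.

\section{Upper Bounds}\label{sec:upper}

The argument is the same in all dimensions. Fix $d\ge2$ and $c\ge1$, and put
\[
M=6c+7,\qquad \gamma=\frac{d-3/2}{M},\qquad D=d-\gamma.
\]

\begin{theorem}\label{thm:upper}
Every $c$-chain $P$ with $n$ vertices in $\RR^d$ satisfies $\delta_P\le5c^2(n-1)^{1-1/D}$.
\end{theorem}

Since $(d-3/2)/d\ge1/4$, we have
\[
\frac1D\ \ge\ \frac1d+\frac{\gamma}{d^2}\ \ge\ \frac1d+\frac1{4d(6c+7)}\ \ge\ \frac1d+\frac1{52cd}.
\]
Together with the bound $\delta_P\le c(n-2)+1$ of~\cite[Theorem~2]{CDMT}, this gives the upper bound in Theorem~\ref{thm:main}. For $d=2$, it gives $\alpha_2(c)\le\frac12-\frac1{48c+56}$.

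The volume argument of~\cite{CDMT} packs small balls, centered at vertices, into a ball that contains the whole chain. We show that such balls can fill only a small fraction of the available space. Let
\[
N(t)=\bigcup_{i=1}^nB(p_i,t)\qquad\text{and}\qquad V(t)=\vol(N(t)).
\]
We shall pull $N(t)$ slightly toward a coarse polygonal approximation of $P$. This shrinks $d-1$ directions and stretches the remaining one by a smaller amount, so the volume drops. The pull is defined separately on consecutive portions of $P$, and the following observation makes the definitions agree.

\begin{lemma}\label{lem:contact}
If $i\le j\le k$ and $y\in B(p_i,1)\cap B(p_k,1)$, then $|yp_j|\le c+1$.
\end{lemma}
\begin{proof}
We have $|p_ip_k|\le2$, so~\eqref{eq:chain} gives
$2|yp_j|\le|yp_i|+|p_ip_j|+|p_jp_k|+|p_ky|\le2+2c$.
\end{proof}

\begin{lemma}\label{lem:volume}
For every $c$-chain in $\RR^d$ and all $0<s<t$, we have $V(s)\le(s/t)^\gamma\,V(t)$.
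\end{lemma}
\begin{proof}
It suffices to prove that, for all $t>0$ and $0<\eps<1/M$,
\begin{equation}\label{eq:step}
V\bigl((1-M\eps)t\bigr)\le e^{-(d-3/2)\eps}\,V(t).
\end{equation}
Indeed, applying~\eqref{eq:step} $q$ times with $M\eps=1-(s/t)^{1/q}$ gives $V(s)\le e^{-\gamma qM\eps}V(t)$, and $qM\eps\to\ln(t/s)$ as $q\to\infty$. By scaling, we may assume that $t=1$ in~\eqref{eq:step}. Put $\rho=c+1$, so that $M=6\rho+1$.

\smallskip\noindent\emph{Portions.}
Let $i_1=1$. Given $i_k$, let $i_{k+1}$ be the least index $i>i_k$ with $|p_{i_k}p_i|\ge6\rho$, as long as there is one. This produces indices $i_1<\dots<i_h$. Put $i_{h+1}=n+1$ and, for $1\le k\le h$,
\[
z_k=p_{i_k},\qquad A_k=\bigcup_{i_k\le i<i_{k+1}}B(p_i,1).
\]
The sets $A_k$ have union $N(1)$, and $|p_iz_k|<6\rho$ for $i_k\le i<i_{k+1}$.

\smallskip\noindent\emph{The maps.}
For $k<h$, let $L=|z_kz_{k+1}|\ge6\rho$ and $u=(z_{k+1}-z_k)/L$. Let $\psi:\RR\to\RR$ be the continuous function that is $0$ on $(-\infty,\rho]$, is $L$ on $[L-\rho,\infty)$, and is affine in between. Its slope there is $L/(L-2\rho)\le3/2$. Define
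\[
g_k(y)=z_k+\psi\bigl(\langle y-z_k,u\rangle\bigr)\,u\qquad(y\in\RR^d).
\]
For $k=h$, use the same formula with $\psi\equiv0$ and any unit vector $u$. These maps have two properties:
\begin{enumerate}
\item[(a)] $g_k\equiv z_k$ on $B(z_k,\rho)$, and for $k<h$, $g_k\equiv z_{k+1}$ on $B(z_{k+1},\rho)$;
\item[(b)] $|y-g_k(y)|\le|y-z_k|$ for all $y$.
\end{enumerate}
Property~(a) is immediate. Property~(b) holds because $0\le\psi(\xi)\le\frac32\max\{\xi,0\}$, and hence $|\xi-\psi(\xi)|\le|\xi|$.

Let $\Phi_k(y)=(1-\eps)y+\eps g_k(y)$. In orthonormal coordinates $(\xi,\eta)\in\RR\times\RR^{d-1}$ with origin $z_k$ and first axis $u$,
\[
\Phi_k(\xi,\eta)=\bigl((1-\eps)\xi+\eps\psi(\xi),\ (1-\eps)\eta\bigr).
\]
Thus $\Phi_k$ is a piecewise affine bijection of $\RR^d$. Its Jacobian determinant is positive and at most
\[
J=(1+\eps/2)(1-\eps)^{d-1}\le e^{-(d-3/2)\eps}.
\]

\smallskip\noindent\emph{The maps agree on overlaps.}
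Suppose that $y\in A_k\cap A_l$ with $k<l$. Then $y\in B(p_i,1)\cap B(p_j,1)$ for some $i<i_{k+1}$ and some $j\ge i_l$. By Lemma~\ref{lem:contact}, each of $z_{k+1},\dots,z_l$ is within distance $\rho$ of $y$. Consecutive points in this list are at least $6\rho$ apart, so $l=k+1$. By~(a), $g_k(y)=z_{k+1}=g_l(y)$, and therefore $\Phi_k(y)=\Phi_l(y)$.

\smallskip\noindent\emph{The images cover $N(1-M\eps)$.}
Let $x\in B(p_i,1-M\eps)$, where $i_k\le i<i_{k+1}$, and let $y=\Phi_k^{-1}(x)$. We have $|xz_k|\le6\rho+1-M\eps=M(1-\eps)$. By~(b),
\[
|xy|=\eps\,|y-g_k(y)|\le\eps\,|yz_k|\le\eps\,|xy|+\eps M(1-\eps).
\]
Hence $|xy|\le M\eps$. It follows that $y\in B(p_i,1)\subseteq A_k$, so $x\in\Phi_k(A_k)$.

\smallskip
To finish, let $A_k'=A_k\setminus\bigcup_{l<k}A_l$. These sets partition $N(1)$. Since the maps agree on overlaps, $\bigcup_k\Phi_k(A_k')=\bigcup_k\Phi_k(A_k)\supseteq N(1-M\eps)$. Consequently,
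\[
V(1-M\eps)\le\sum_k\vol\bigl(\Phi_k(A_k')\bigr)\le J\sum_k\vol(A_k')=J\,V(1),
\]
which proves~\eqref{eq:step}.
\end{proof}

We now count long edges. As in~\cite{CDMT}, we use the fact that their initial vertices are well separated.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Assume that $|p_1p_n|=1$, and let $o$ be the midpoint of $p_1p_n$. Every vertex satisfies $2|op_j|\le|p_1p_j|+|p_jp_n|\le c$. Hence every edge has length at most $c$, and $V(c/2)\le\omega c^d$, where $\omega$ is the volume of the unit ball.

Let $\ell_1\ge\dots\ge\ell_{n-1}$ be the edge lengths, and fix $k$ with $\ell_k>0$. If $p_i$ and $p_j$, with $i<j$, are initial vertices of two of the $k$ longest edges, then $\ell_k\le|p_ip_{i+1}|\le c|p_ip_j|$ by~\eqref{eq:chain}. So the $k$ balls of radius $s=\ell_k/(2c)$ about these vertices have disjoint interiors. Since $s\le1/2\le c/2$, Lemma~\ref{lem:volume} (trivial if $s=c/2$) yields
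\[
k\,\omega s^d\le V(s)\le(2s/c)^\gamma\,\omega c^d.
\]
That is, $k\le2^\gamma(c/s)^D$, or $\ell_k\le2^{1+\gamma/D}c^2k^{-1/D}$. From $M\ge13$ we get $\gamma/D<1/12$ and $D\ge51/26$. Therefore
\[
\delta_P=\sum_{k=1}^{n-1}\ell_k
\le2^{13/12}c^2\int_0^{n-1}x^{-1/D}\,dx
\le2^{13/12}\cdot\frac{51}{25}\,c^2(n-1)^{1-1/D}
\le5c^2(n-1)^{1-1/D}.\qedhere
\]
\end{proof}

\section{Lower Bounds in the Plane}\label{sec:plane}

\begin{theorem}\label{thm:plane}
For every $c>1$ and every integer $m\ge0$, there is a simple $c$-chain in $\RR^2$ with $n=2^m+1$ vertices and stretch factor $(n-1)^{\frac12\log\frac{2c}{c+1}}$.
\end{theorem}

The chains themselves are not new. They are the polygonal approximations of the Koch--Ces\`aro curves~\cite{Ces}, and for even $m$ they are the chains of~\cite[Section~3]{CDMT} with the parameter $c_*$ of that paper set to $c$. It was shown there that they are $(2c+2)$-chains, and it was checked by computer that the first few are $c$-chains. (For bounded turning estimates on related curves, see~\cite{GKS}.) We prove that all of them are $c$-chains. The idea is to establish a weighted inequality for triples that end at an endpoint of the chain, and to pass to arbitrary triples by Ptolemy's inequality.

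\paragraph{Construction.}
Define $\theta\in(0,\pi/4)$ by $\cos2\theta=1/c$, and let $\lambda=1/(2\cos\theta)$. Then
\begin{equation}\label{eq:lambda}
\lambda>\frac12\qquad\text{and}\qquad 2\lambda^2=\frac{c}{c+1}<1.
\end{equation}
A \emph{tile} $T=(a,v,b)$ is a solid isosceles triangle with base $ab$, apex $v$, and base angles $\theta$. Its legs have length $\lambda|ab|$. Let $a'$ and $b'$ be the points of the base with $|aa'|=|b'b|=\lambda^2|ab|$. Then $T'=(a,a',v)$ and $T''=(v,b',b)$ are tiles with bases $av$ and $vb$; see Fig.~\ref{fig:tile}. They lie in $T$, they meet only at $v$, and $\angle a'vb'=\pi-4\theta$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8]
\fill[black!15] (0,0)--(3,0)--(4.5,2.598)--cycle;
\fill[black!15] (9,0)--(6,0)--(4.5,2.598)--cycle;
\draw[dashed] (0,0)--(4.5,2.598)--(9,0) (3,0)--(6,0);
\draw[thick] (0,0) node[below]{$a$}--(3,0) node[below]{$a'$}--(4.5,2.598) node[above]{$v$}--(6,0) node[below]{$b'$}--(9,0) node[below]{$b$};
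\node at (2.4,0.7) {$T'$};
\node at (6.6,0.7) {$T''$};
\end{tikzpicture}
\caption{A tile $T$, its two subtiles, and the chain $K_2(T)$, for $c=2$.}\label{fig:tile}
\end{figure}

Let $K_0(T)=(a,b)$. For $m\geq1$, let $K_m(T)$ be $K_{m-1}(T')$ followed by $K_{m-1}(T'')$; we call these its two \emph{halves}. By induction, $K_m(T)$ is a simple chain from $a$ to $b$ inside $T$, and its reversal is $K_m((b,v,a))$. It has $2^m$ edges of length $\lambda^m|ab|$, so its stretch factor is
\[
(2\lambda)^m=\Bigl(\frac{2c}{c+1}\Bigr)^{m/2}=(n-1)^{\frac12\log\frac{2c}{c+1}}.
\]
It remains to verify~\eqref{eq:chain}, which we do in Lemma~\ref{lem:cchain} after two preliminary steps.

\begin{lemma}\label{lem:tiles}
For all points $x\in T'$ and $y\in T''$,
\begin{equation}\label{eq:weighted}
|xy|+\frac{|yb|}{c}\le|xb|.
\end{equation}
\end{lemma}
\begin{proof}
Assume that $|ab|=1$. The left side is convex in $y$, so it suffices to consider the three corners of $T''$. For $y=b$, equality holds. Fix $y\in\{v,b'\}$ and let $r=|yb|/c$. Squaring shows that~\eqref{eq:weighted} is equivalent to
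\[
2r|xy|+r^2\le|xb|^2-|xy|^2.
\]
Here the left side is convex in $x$ and the right side is affine in $x$. So it also suffices to consider the three corners of $T'$. The six values of $(|xb|-|xy|)/|yb|$ are as follows.
\[
\begin{array}{c|ccc}
 & x=a & x=a' & x=v\\ \hline
y=v & (1-\lambda)/\lambda & (1-2\lambda^2)/\lambda & 1\\
y=b' & 1 & 1 & (1-\lambda)/\lambda
\end{array}
\]
By~\eqref{eq:lambda}, $\lambda<2\lambda^2$, and thus $1-\lambda>1-2\lambda^2=2\lambda^2/c>\lambda/c$. Every entry is therefore at least $1/c$.
\end{proof}

\begin{lemma}\label{lem:end}
Let $x$ and $y$ be vertices of $K_m(T)$ such that $x$ precedes or equals $y$. Then~\eqref{eq:weighted} holds.
\end{lemma}
\begin{proof}
We use induction on $m$, for all tiles at once. For $m=0$, either $x=y$ or $y=b$, and the claim is clear. Let $m\ge1$. If both vertices are in the second half, apply the induction hypothesis to $T''$. If $x$ is in the first half and $y$ is in the second, apply Lemma~\ref{lem:tiles}. If both are in the first half, then
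\[
|xy|+\frac{|yb|}{c}\le|xy|+\frac{|yv|}{c}+\frac{|vb|}{c}\le|xv|+\frac{|vb|}{c}\le|xb|.
\]
The three steps use the triangle inequality, the induction hypothesis for $T'$, and Lemma~\ref{lem:tiles} for the points $x$ and $v$.
\end{proof}

\begin{lemma}\label{lem:cchain}
For every $m\ge0$, $K_m(T)$ is a $c$-chain.
\end{lemma}
\begin{proof}
We again use induction on $m$; for $m=0$ there are no triples. Let $x,y,z$ be three vertices in this order. If they lie in one half, the induction hypothesis applies. Otherwise $x\in T'\setminus\{v\}$ and $z\in T''\setminus\{v\}$. After reversing the chain if necessary, we may assume that $y$ is in the first half.

The angle $\phi=\angle xvz$ lies between $\pi-4\theta$ and $\pi-2\theta$, so $\sin(\phi/2)\ge\cos2\theta=1/c$. The law of cosines can be written as
$|xz|^2=(|xv|+|vz|)^2\sin^2(\phi/2)+(|xv|-|vz|)^2\cos^2(\phi/2)$. Hence
\begin{equation}\label{eq:apex}
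|xv|+|vz|\le c|xz|.
\end{equation}
Ptolemy's inequality gives $|xv|\,|yz|\le|xy|\,|vz|+|yv|\,|xz|$. Combining it with~\eqref{eq:apex}, and then with Lemma~\ref{lem:end} for the tile $T'$, we obtain
\begin{align*}
|xv|\bigl(|xy|+|yz|\bigr)
&\le|xy|\bigl(|xv|+|vz|\bigr)+|yv|\,|xz|\\
&\le\bigl(c|xy|+|yv|\bigr)|xz|\\
&\le c\,|xv|\,|xz|.
\end{align*}
Dividing by $|xv|>0$ proves the lemma, and with it Theorem~\ref{thm:plane}.
\end{proof}

For $m\ge2$, the triple $(a',v,b')$ satisfies~\eqref{eq:chain} with equality, so the constant in Lemma~\ref{lem:cchain} is exact.

\begin{corollary}
For all $d\ge2$ and $c\ge1$, we have $\frac12-\frac1{c+1}\le\alpha_d(c)\le\log c$. In particular, $\frac{c-1}{6}\le\alpha_d(c)\le\frac{c-1}{\ln2}$ for $1\le c\le2$.
\end{corollary}
\begin{proof}
Since $\log(1+x)\ge x$ on $[0,1]$, the exponent in Theorem~\ref{thm:plane} is at least $\frac{c-1}{2(c+1)}=\frac12-\frac1{c+1}$. The upper bound follows from $\delta_P\le c(n-1)^{\log c}$~\cite[Theorem~1]{CDMT}.
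\end{proof}

\section{Lower Bounds in Higher Dimensions}\label{sec:higher}

The following theorem completes the proof of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:higher}
For all $d\ge2$, $c\ge56$, and $n\ge4$, there is a $c$-chain $P$ in $\RR^d$ with at most $n$ vertices and
\[
\delta_P>\frac1{8000}\min\Bigl\{cn,\ c^2n^{1-\frac1d-\frac{56}{cd}}\Bigr\}.
\]
For $d\ge3$, it can be chosen to be simple.
\end{theorem}

We start from a dense set of points and keep a large subset that is close to an ultrametric. Such subsets are provided by the nonlinear Dvoretzky theorem, whose optimal order is due to Mendel and Naor~\cite{MN}. The idea of using them to find large monotone sets is due to Keleti, M\'ath\'e, and Zindulka~\cite{KMZ}. We need the following version.

\begin{theorem}[Naor and Tao~{\cite[Theorem~1.2 and the remark after it]{NT}}]\label{thm:NT}
Let $\Delta>2$. Every finite metric space $X$ has a subset $Y$ with $|Y|\ge|X|^{1-2e/\Delta}$ that carries an ultrametric $u$ with $|xy|\le u(x,y)\le\Delta|xy|$ for all $x,y\in Y$.
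\end{theorem}

A finite ultrametric space can be ordered so that $u(x,y),u(y,z)\le u(x,z)$ whenever $x\le y\le z$; see~\cite[Section~2]{KMZ}. Indeed, ``$u(x,y)$ is less than the diameter'' is an equivalence relation, and one lists its classes one after another, ordering each recursively. So the set $Y$ can be listed as $y_1,y_2,\dots$ with
\begin{equation}\label{eq:ultra}
|y_iy_j|+|y_jy_k|\le2\Delta\,|y_iy_k|\qquad\text{for all } i\le j\le k.
\end{equation}
We also use the standard fact that an open ball of radius $r$ contains at least $(r/s)^d$ points at mutual distances at least $s$: the balls of radius $s$ about a maximal such set cover it.

\begin{proof}[Proof of Theorem~\ref{thm:higher}]
Let $\Delta=c/5$ and $\beta=1-28/c$. Then $1/2\le\beta\le1-2e/\Delta$ and $1\le1/\beta\le1+56/c$. Put
\[
n'=\lfloor n/2\rfloor-1,\qquad
m=\min\bigl\{n',\lceil(c/16)^d\rceil\bigr\},\qquad
q=\lfloor n'/m\rfloor,\qquad
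r=q^{1/(d\beta)}.
\]
Since $n'\ge n/5$ and $1\le m\le n'$, we have $r\ge1$, $qm\ge n'/2\ge n/10$, and $2qm+2\le n$.

\smallskip\noindent\emph{Construction.}
Let $e_1$ be a unit vector. In each of the two open balls of radius $1/16$ centered at $\pm\frac3{16}e_1$, choose $m$ points at mutual distances at least $1/c$. Let $G$ be a chain that visits these $2m$ points, alternating between the two balls. Its vertices have norm less than $1/4$ and mutual distances at least $1/c$. Its length exceeds $m/4$.

Next, choose at least $r^d$ points at mutual distances at least $1$ in the open ball of radius $r$ about the origin. Since $r^{d\beta}=q$, Theorem~\ref{thm:NT} yields $q$ of them, $y_1,\dots,y_q$, that satisfy~\eqref{eq:ultra}.

Finally, choose points $a$ and $b$ of norm $4r$ with $|ab|=12r/c$. The chain $P$ starts at $a$, traverses the translates $y_1+G,\dots,y_q+G$ in this order, and ends at $b$. It has $2qm+2$ vertices, and all of them except $a$ and $b$ have norm less than $2r$.

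\smallskip\noindent\emph{The $c$-chain property.}
Let $x,y,z$ be three vertices in this order. We show that $|xy|+|yz|<c|xz|$.
\begin{enumerate}
\item If $x$ and $z$ are in the same translate of $G$, then so is $y$, and $|xy|+|yz|<1\le c|xz|$.
\item Suppose that $x\in y_i+G$ and $z\in y_k+G$ with $i<k$, and let $L=|y_iy_k|\ge1$. Then $|xz|\ge L-1/2\ge L/2$. By~\eqref{eq:ultra}, $|xy|+|yz|\le2\Delta L+1\le(2\Delta+1)L$. The ratio is at most $4\Delta+2<c$.
\item If exactly one of $x,z$ is an endpoint of $P$, then $|xz|>2r$ and $|xy|+|yz|<10r$.
\item If $x=a$ and $z=b$, then $|xy|+|yz|<12r=c|ab|$.
\end{enumerate}

\noindent\emph{The stretch factor.}
The length of $P$ exceeds $qm/4\ge n/40$, so $\delta_P>cn/(480r)$. If $m=n'$, then $q=r=1$ and $\delta_P>cn/480$. Otherwise $q\le n(16/c)^d$, and so
\[
r\le(16/c)^{1/\beta}\,n^{1/(d\beta)}\le\frac{16}{c}\,n^{\frac1d+\frac{56}{cd}}.
\]
In this case $\delta_P>c^2n^{1-\frac1d-\frac{56}{cd}}/7680$.

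The inequalities for the triples and for $\delta_P$ are strict, so they survive a small perturbation of the vertices. For $d\ge3$, we perturb so that every four vertices are affinely independent, which makes the chain simple.
\end{proof}

\section{Algorithms for Recognizing $c$-Chains}\label{sec:algo}

The algorithm of~\cite{CDMT} answers one ellipsoid range query for each pair of vertices. We observe that ellipsoids with a common focus turn into halfspaces in $\RR^{d+1}$. We work in the real RAM model with square roots, and assume that the vertices are distinct.

\begin{theorem}\label{thm:algo}
Fix $d\ge2$ and $\eps>0$. Given $c>1$ and a chain with $n$ vertices in $\RR^d$, one can decide whether it is a $c$-chain in $O(n)$ space and in time $O(n^2\log^2n)$ for $d=2$, or $O(n^{3-1/\lceil d/2\rceil+\eps})$ for $d\ge3$. The least admissible $c$ can be found within the same space and expected time bounds.
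\end{theorem}

We use the known data structures that decide whether a query halfspace contains all of $m$ given points. They take $O(m)$ space. In $\RR^3$, the preprocessing time is $O(m\log m)$ and the query time is $O(\log m)$~\cite{DK}. In $\RR^{d+1}$ with $d\ge3$, these times are $O(m^{1+\eps})$ and $O(m^{1-1/\lceil d/2\rceil+\eps})$~\cite{Mat}.

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
Fix $i$ and move the origin to $p_i$. For $z\ne0$ and $c>1$,
\begin{equation}\label{eq:lift}
|p|+|p-z|\le c|z|\quad\Longleftrightarrow\quad c|p|-\frac{\langle p,z\rangle}{|z|}\le\frac{c^2-1}{2}\,|z|.
\end{equation}
The second inequality is obtained by squaring $|p-z|\le c|z|-|p|$. It implies $|p|\le\frac{c+1}2|z|\le c|z|$, so the squaring can be reversed.

For $z=p_k$, condition~\eqref{eq:lift} says that the lifted point $\hat p=(p,|p|)$ lies in a halfspace $H_k\subset\RR^{d+1}$. We must check that $\hat p_j\in H_k$ whenever $i<j<k$. Split the indices $i+1,\dots,n$ into two halves. Build the data structure on the lifted points of the first half, query it with the halfspaces of the second half, discard it, and recurse on both halves. This takes $O(n\log^2n)$ time for $d=2$ and $O(n^{2-1/\lceil d/2\rceil+\eps})$ time for $d\ge3$. Repeating the test for every $i$ solves the decision problem.

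For the least $c$, we use the random order argument underlying~\cite{Chan}. Let $c_i$ be the largest ratio $(|p_ip_j|+|p_jp_k|)/|p_ip_k|$ over $i<j<k$. Initialize $c$ to the largest ratio of three consecutive vertices. If this is $1$, the chain is straight and the answer is $1$. Otherwise, run the test for each $i$, in random order. Whenever it fails, compute $c_i$ directly in $O(n^2)$ time and set $c=c_i$. The $l$th test can fail only if its $c_i$ exceeds all earlier ones, which has probability at most $1/l$. The expected extra time is thus $O(n^2\log n)$.
\end{proof}

\section{Conclusion}

A consequence of the method and several remaining questions are collected here.

\begin{enumerate}
\item Lemma~\ref{lem:volume} also applies to infinite sets. Let $X\subset\RR^d$ be $C$-monotone; for example, $X$ may be an arc of $C$-bounded turning. Every finite subset of $X$, taken in order, is a $2C$-chain. Suppose that $k$ points of $X$ lie in a ball of radius $t$ and have mutual distances at least $2s$, where $s<t$. The lemma, with $c=2C$, gives $ks^d\le(s/t)^\gamma(2t)^d$. Hence the Assouad dimension of $X$, and so its Hausdorff dimension, is at most $d-\frac{d-3/2}{12C+7}$.

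\item We have determined the order of $1-1/d-\alpha_d(c)$ for large $c$, but not its value. In the plane, $c\,(\frac12-\alpha_2(c))$ lies between $\frac1{48}-o(1)$ and $\frac1{2\ln2}$ as $c\to\infty$. Does it converge? Are the chains of Section~\ref{sec:plane} optimal for any $c>1$?

\item Theorems~\ref{thm:plane} and~\ref{thm:higher} show that forbidding crossings does not change the order of the correction to the exponent, in any dimension. In the plane, however, we obtained the leading factor $c^2$ only with chains that may cross. Do simple planar chains have the same exponent and leading factor as arbitrary ones?

\item Theorem~\ref{thm:algo} comes within a factor of $\log^2n$ of the quadratic running time asked for in~\cite{CDMT}, in the plane. Whether $O(n^2)$ or less is possible remains open.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{Ces} E.~Ces\`aro. Remarques sur la courbe de von Koch. \emph{Atti della R. Accad. delle Scienze Fisiche e Matem. Napoli}, 12, 1905.

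\bibitem{Chan} T.~M. Chan. Geometric applications of a randomized optimization technique. \emph{Discrete Comput. Geom.}, 22:547--567, 1999.

\bibitem{CDMT} K.~Chen, A.~Dumitrescu, W.~Mulzer, and C.~D. T\'oth. On the stretch factor of polygonal chains. arXiv:1906.10217. Preliminary version in \emph{Proc. MFCS 2019}, LIPIcs 138, 56:1--56:14.

\bibitem{DK} D.~P. Dobkin and D.~G. Kirkpatrick. Determining the separation of preprocessed polyhedra: a unified approach. In \emph{Proc. ICALP 1990}, 400--413.

\bibitem{DL} A.~Dumitrescu and Z.~L\'angi. Arcs with increasing chords in $\RR^d$. arXiv:2509.01580, 2025.

\bibitem{GV} F.~W. Gehring and J.~V\"ais\"al\"a. Hausdorff dimension and quasiconformal mappings. \emph{J. London Math. Soc. (2)}, 6:504--512, 1973.

\bibitem{GKS} S.~van Golden, S.~Kombrink, and T.~Samuel. On the geometry of generalised Koch snowflakes. arXiv:2601.07371, 2026.

\bibitem{HZ} M.~Hru\v{s}\'ak and O.~Zindulka. Cardinal invariants of monotone and porous sets. \emph{J. Symbolic Logic}, 77:159--173, 2012.

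\bibitem{IKL} C.~Icking, R.~Klein, and E.~Langetepe. Self-approaching curves. \emph{Math. Proc. Cambridge Philos. Soc.}, 125:441--453, 1999.

\bibitem{KMZ} T.~Keleti, A.~M\'ath\'e, and O.~Zindulka. Hausdorff dimension of metric spaces and Lipschitz maps onto cubes. \emph{Int. Math. Res. Not.}, 2014. arXiv:1203.0686.

\bibitem{Mat} J.~Matou\v{s}ek. Reporting points in halfspaces. \emph{Comput. Geom.}, 2:169--186, 1992.

\bibitem{MN} M.~Mendel and A.~Naor. Ramsey partitions and proximity data structures. \emph{J. Eur. Math. Soc.}, 9:253--275, 2007.

\bibitem{NT} A.~Naor and T.~Tao. Scale-oblivious metric fragmentation and the nonlinear Dvoretzky theorem. \emph{Israel J. Math.}, 192:489--504, 2012. arXiv:1003.4013.

\bibitem{NS} G.~Narasimhan and M.~Smid. \emph{Geometric Spanner Networks}. Cambridge University Press, 2007.

\bibitem{Rote} G.~Rote. Curves with increasing chords. \emph{Math. Proc. Cambridge Philos. Soc.}, 115:1--12, 1994.

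\bibitem{Smi} S.~Smirnov. Dimension of quasicircles. \emph{Acta Math.}, 205:189--197, 2010.

\bibitem{Vai} J.~V\"ais\"al\"a. Porous sets and quasisymmetric maps. \emph{Trans. Amer. Math. Soc.}, 299:525--533, 1987.

\end{thebibliography}

\end{document}
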